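\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\we}[1]{{\wedge}^{#1}}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Suppression of Convection by Weak Forcing]
{On the Suppression of Rayleigh-B\'enard Convection by Arbitrarily Weak Periodic Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The three-dimensional Boussinesq equations are studied in a stress-free box heated from below, at an arbitrary supercritical Rayleigh number. It is shown that in wide boxes convection can be suppressed without feedback, by time-periodic forcing of arbitrarily small amplitude. In almost every box of large width $\ell$ it suffices to modulate the bottom temperature by $O(1/\ell)$ and to apply an arbitrarily weak force and heat source in an arbitrarily small ball. The resulting periodic solution is at rest outside this ball and is locally exponentially stable at a prescribed rate. The proof uses crossings of eigenvalues to replace the leading Floquet exponents by their average.
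\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We study a viscous incompressible fluid which is heated from below and fills the box
\[
\Omega=(0,\ell_1)\times(0,\ell_2)\times(0,1),\qquad \ell:=\min\{\ell_1,\ell_2\},
\]
with coordinates $x=(x_1,x_2,z)$ and outer normal $\nu$. In the Boussinesq approximation the velocity $u$, the pressure $p$ and the temperature $T$ satisfy
\begin{equation}\label{RB}
\left\{
\begin{aligned}
\partial_tu+(u\cdot\nabla)u-\sigma\Delta u+\nabla p&=\sigma RTe_3+f &&\text{in }\Omega\\
\dv u&=0&&\text{in }\Omega\\
\partial_tT+u\cdot\nabla T-\Delta T&=g&&\text{in }\Omega\\
u\cdot\nu=0,\quad \nu\times\curl u&=0&&\text{on }\partial\Omega\\
\partial_\nu T&=0&&\text{on the side walls}\\
T&=1+h(t)&&\text{on }z=0\\
T&=0&&\text{on }z=1.
\end{aligned}
\right.
\end{equation}
Here $\sigma>0$ is the Prandtl number and $R>0$ the Rayleigh number. The walls are stress-free. The modulation $h$, the body force $f$ and the heat source $g$ are the inputs. If they vanish, then \eqref{RB} has the {\em conduction state} $u=0$, $T=T_c:=1-z$. By Rayleigh's analysis \cite{Ra16}, see also \cite{Ch61}, this state is unstable in all wide boxes once
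\[
R>R_c:=27\pi^4/4 .
\]
The largest growth rate stays away from zero as $\ell\to\infty$, and the number of growing modes is of order $\ell_1\ell_2$.
\smallskip\\
It is an old problem to find out how far the onset of convection can be delayed by inputs which are prescribed in advance. Venezian \cite{Ve69} modulated the wall temperatures with a small amplitude and computed a shift of the critical Rayleigh number which is quadratic in this amplitude. Slow modulation was treated in \cite{RH70} and modulation of gravity in \cite{GS70}; see \cite{Da76} for a survey. In the recent numerical study \cite{DWL26}, convection is suppressed at large Rayleigh numbers by internal heating which holds the temperature at a profile far from $T_c$. In all these works a finite gain in $R$ requires an input which is not small.
\smallskip\\
The situation is different if the input may depend on the state of the fluid. Localized feedback stabilizes unstable equilibria of the Boussinesq system \cite{LPT}, and Krstic and Lavretsky \cite{KL26} stabilize the Rayleigh-B\'enard layer by feedback at all Rayleigh and Prandtl numbers. To our knowledge it has remained open whether a fixed $R>R_c$ can be reached by arbitrarily small inputs without feedback.
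\smallskip\\
Perturbations will be measured in the space
\[
X^1:=\{(u,\theta)\in H^1(\Omega;\R^3\times\R):\ \dv u=0,\ u\cdot\nu=0,\ \theta|_{z=0,1}=0\}.
\]
Our first result records two restrictions which any positive answer has to respect.

\begin{theorem}\label{thm:lower}
Let $\sigma>0$ and $R>R_c$. There are $c,\ell_0>0$, depending only on $\sigma$ and $R$, with the following property. Let $\ell\ge\ell_0$, let $(u_*,p_*,T_*)$ be a smooth time-periodic solution of \eqref{RB} for some inputs, and set
\[
\ve:=\sup_t\|(u_*(t),T_*(t)-T_c)\|_{W^1_\infty(\Omega)}.
\]
Then this solution is unstable with respect to perturbations in $X^1$ if
\begin{itemize}
\item[(a)] $\ve\le c/(\ell_1\ell_2)$, or if
\item[(b)] $\ve\le c$, $u_*=0$, and $T_*$ depends only on $t$ and $z$.
\end{itemize}
\end{theorem}

\noindent
Thus arbitrarily small amplitudes can only work in wide boxes, and a small uniform modulation alone never works. We shall prove that such a modulation does work as soon as it is assisted by a localized input, no matter how weak. We assume that
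\begin{equation}\label{generic}
j_1\ell_1^{-2}+j_2\ell_2^{-2}\notin\Q+\sigma^{-1}\Q
\quad\text{for all }(j_1,j_2)\in\Z^2\setminus\{0\}.
\end{equation}
This excludes only countably many curves in the $(\ell_1,\ell_2)$-plane. In the following statement, which is the main result of the paper, the $C^m$-norms refer to time and space.

\begin{theorem}\label{thm:main}
Let $\sigma>0$, $R>R_c$, $\beta>0$ and $m\in\N$. There are $C,\ell_0>0$, depending only on these four numbers, with the following property. Suppose $\ell\ge\ell_0$ and \eqref{generic}, let $\omega\subset\Omega$ be an open ball, and let $\delta>0$. Then there are $\tau>0$, smooth $\tau$-periodic inputs $h,f,g$, and a smooth $\tau$-periodic solution $(u_*,p_*,T_*)$ of \eqref{RB} such that
\begin{itemize}
\item[(a)] $\|h\|_{C^m}+\|T_*-T_c\|_{C^m}\le C/\ell$;
\vspace{1mm}
\item[(b)] $f$, $g$ and $u_*$ vanish outside $\omega$, and $\|(f,g,u_*)\|_{C^m}\le\delta$;
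\vspace{1mm}
\item[(c)] there are $\varrho,N>0$ such that for each $\xi_0\in X^1$ with $\|\xi_0\|_{H^1}\le\varrho$ the strong solution of \eqref{RB} with these inputs and with initial value $(u_*,T_*)(0)+\xi_0$ is global and satisfies
\[
\|(u,T)(t)-(u_*,T_*)(t)\|_{H^1}\le Ne^{-\beta t}\|\xi_0\|_{H^1},\qquad t\ge0 .
\]
\end{itemize}
\end{theorem}

\noindent
By Theorem \ref{thm:lower}(a), the bound $C/\ell$ cannot be replaced by one of smaller order than $1/(\ell_1\ell_2)$. We stress that the stability in (c) is local. The proof gives no estimates for $\tau$, $N$ and $1/\varrho$, and one must expect them to be very large. Rigid walls are not covered, since we use the explicit eigenfunctions of the stress-free problem.
\smallskip\\
Our argument exploits the fact that in a wide box the growth rates almost fill an interval. A change of order $1/\ell$ in the temperature difference therefore changes the set of the $k$ leading modes, for every $k$ in a large range. During such a crossing a weak localized input can exchange the $k$ fastest directions of a given periodic solution with slower ones. Repeated exchanges bring the largest Floquet exponent down to the mean of many eigenvalues, and this mean is negative.

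The idea of lowering Lyapunov exponents by exchanging directions goes back to Millionshchikov and Ma\~n\'e. We use it in the form, based on exterior powers, which is due to Bochi and Viana \cite{BV05} and to Bochi and Morris \cite{BM15}; compact cocycles are treated in \cite{BC07}. For abstract examples of stabilization by perturbations that are small in some sense we refer to \cite{RSN19}. In these papers the perturbation may be an arbitrary operator. Here it has to be the linearization at a solution of \eqref{RB}, and our main task is to show that this restricted class is rich enough.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linearization and Reduction to a Bilinear Control Problem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $X$ consist of all $\xi=(u,\theta)\in L_2(\Omega;\R^3\times\R)$ with $\dv u=0$ and $u\cdot\nu=0$, and let $\PP$ be the Helmholtz projection. We extend $\xi$ to the torus with periods $2\ell_1,2\ell_2,2$ by reflection: $u_j$ is odd in the $j$-th variable and even in the other two, while $\theta$ is even in $x_1,x_2$ and odd in $z$. Then $X^1$ consists of those $\xi\in X$ whose extension lies in $H^1$. We define $X^2$ in the same way with $H^2$; its elements satisfy the homogeneous boundary conditions of \eqref{RB}.

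For $r>0$ set
\begin{equation*}
\begin{split}
A_r\xi&:=(\sigma\Delta u+\sigma R\,\PP(\theta e_3),\ \Delta\theta+ru_3),\qquad D(A_r)=X^2,\\
\langle\xi,\xi'\rangle_r&:=r\int_\Omega u\cdot u'\,dx+\sigma R\int_\Omega\theta\theta'\,dx .
\end{split}
\end{equation*}
This is the linearization at the state $u=0$, $T=r(1-z)$. It is selfadjoint for $\langle\cdot,\cdot\rangle_r$, bounded above, and has compact resolvent. For $b=(v,\vartheta)$ with $\dv v=0$ and $v\cdot\nu=0$ we put
\[
B_b\xi:=-\big(\PP[(v\cdot\nabla)u+(u\cdot\nabla)v],\ v\cdot\nabla\theta+u\cdot\nabla\vartheta\big).
\]
If $(u_*,T_*)$ solves \eqref{RB} and $b:=(u_*,T_*-T_c)$, then the difference $\xi$ between a second solution with the same inputs and $(u_*,T_*)$ obeys
\begin{equation}\label{pert}
\dot\xi=A_1\xi+B_{b(t)}\xi+\tfrac12B_\xi\xi .
\end{equation}

\begin{proposition}\label{prop:prop}
Let $b$ be smooth on $[0,\tau]\times\bar\Omega$, and let $U:\xi(0)\mapsto\xi(\tau)$ be the propagator of $\dot\xi=(A_1+B_{b(t)})\xi$ in $X$.
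\begin{itemize}
\item[(a)] $U$ is compact and injective and has dense range. If $b=b_0+\eta b_1$, then $U$ is a real analytic function of $\eta\in\R$.
\item[(b)] For small $\xi(0)\in X^1$, problem \eqref{pert} has a unique strong solution on $[0,\tau]$, and $\sup_t\|\xi(t)\|_{H^1}\le C\|\xi(0)\|_{H^1}$. The map $\xi(0)\mapsto\xi(\tau)$ is real analytic near $0\in X^1$. Its derivative at $0$ is $U|_{X^1}$ and has the same spectral radius as $U$.
\end{itemize}
\end{proposition}

\begin{proof}
The operator $B_{b(t)}$ and its adjoint are bounded from $X^1$ to $X$. Hence the Duhamel series for $U$ converges in $\mathcal L(X,X^1)$, locally uniformly in $\eta\in\mathbb C$. This gives compactness and analyticity. By the backward uniqueness theorem \cite{BT73}, a strong solution of $\|\dot\xi-A_1\xi\|_X\le C\|\xi\|_{X^1}$ with $\xi(\tau)=0$ vanishes identically. Applying this to the equation and to its adjoint completes the proof of (a).

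The linear problem has maximal regularity in $\mathbb E:=H^1(0,\tau;X)\cap L_2(0,\tau;X^2)$, and $\mathbb E\hookrightarrow C([0,\tau];X^1)$. As $H^2\hookrightarrow L_\infty$, the bilinear map $(\xi,\xi')\mapsto B_\xi\xi'$ is bounded from $\mathbb E\times\mathbb E$ to $L_2(0,\tau;X)$. The implicit function theorem now yields (b). Note that $U$ and $U|_{X^1}$ are compact and have the same non-zero eigenvalues.
\end{proof}

Instead of prescribing the inputs we prescribe the solution. For a smooth function $y(t)$ we set
\[
|y|_G:=\sup_{j\ge0}\sup_t\frac{|y^{(j)}(t)|}{(j!)^{3/2}},\qquad
\cT[y](t,z):=\sum_{j\ge0}y^{(j)}(t)\frac{(1-z)^{2j+1}}{(2j+1)!}.
\]
This is the series used for motion planning in \cite{LMR00}. Termwise differentiation shows that
\begin{equation}\label{flat}
\|\cT[y]\|_{C^m}\le C_m|y|_G,\qquad(\partial_t-\partial_z^2)\cT[y]=0,\qquad\cT[y](t,1)=0 .
\end{equation}
On intervals where $y$ is constant we have $\cT[y]=y(1-z)$.

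Fix a ball $\omega\subset\Omega$. For $r,r'>0$, a {\em control from $r$ to $r'$} is a triple $w=(y,v,\vartheta)$ on an interval $[0,\tau]$ such that
\begin{itemize}
\item $|y|_G<\infty$, $y=r-1$ near $t=0$, and $y=r'-1$ near $t=\tau$;
\item $(v,\vartheta)\in C_c^\infty((0,\tau)\times\omega)$ and $\dv v=0$.
\end{itemize}
We write $w\in\cC(r,r')$ and call $\tau$ the duration of $w$. The pair
\begin{equation}\label{base}
u_*:=v,\qquad T_*:=T_c+\cT[y]+\vartheta
\end{equation}
solves \eqref{RB}, with $p_*(t,z)$ given by $\partial_zp_*=\sigma R(T_c+\cT[y])$ and with the inputs
\begin{equation}\label{inputs}
\begin{split}
h&=\cT[y](\cdot,0),\\
f&=\partial_tv+(v\cdot\nabla)v-\sigma\Delta v-\sigma R\vartheta e_3,\\
g&=\partial_t\vartheta+v\cdot\nabla T_*-\Delta\vartheta .
\end{split}
\end{equation}
Let $U(w)$ be the propagator of Proposition \ref{prop:prop} for $b=(v,\cT[y]+\vartheta)$. Controls with matching end values can be concatenated, and their propagators then multiply. The constant control $(r-1,0,0)$ of duration $t$ has the propagator $e^{tA_r}$.

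Finally, we fix a function $\chi:[0,\tau_0]\to[0,1]$ with $\chi=0$ near $0$, $\chi=1$ near $\tau_0$, and $|\chi|_G<\infty$. It is obtained by dilating a cut-off function of Gevrey order $3/2$. The control $(r-1+(r'-r)\chi,0,0)$ is called the {\em ramp} from $r$ to $r'$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Spectrum of the Linearization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\kappa=\pi(j_1/\ell_1,j_2/\ell_2,j_3)$ with integers $j_l\ge0$, and put
\[
a^2:=\kappa_1^2+\kappa_2^2,\quad q^2:=a^2+\kappa_3^2,\quad s_l:=\sin\kappa_lx_l,\quad c_l:=\cos\kappa_lx_l,
\]
where $x_3=z$. By Fourier expansion, $X$ has an orthogonal basis of eigenfunctions of $A_r$ of the form
\begin{equation}\label{modes}
u=(\alpha_1s_1c_2c_3,\ \alpha_2c_1s_2c_3,\ \alpha_3c_1c_2s_3),\qquad\theta=\alpha_0c_1c_2s_3 .
\end{equation}
With $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ they fall into three classes.
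\begin{itemize}
\item {\em Vortical modes:} $\kappa_1,\kappa_2>0$, $\alpha=(\kappa_2,-\kappa_1,0)$, $\alpha_0=0$. The eigenvalue is $-\sigma q^2$.
\item {\em Thermal modes:} $a=0$, $\kappa_3>0$, $\alpha=0$, $\alpha_0=1$. The eigenvalue is $-q^2$.
\item {\em Convective modes:} $a,\kappa_3>0$, $\alpha=(-\kappa_1\kappa_3,-\kappa_2\kappa_3,a^2)$, $\alpha_0\ne0$. For each $\kappa$ there are two of them, an upper and a lower one, and their eigenvalues are those of the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}-\sigma q^2&\gamma\\ \gamma&-q^2\end{pmatrix},\qquad\gamma=\sqrt{\sigma Rr}\,\frac aq .
\end{equation}
\end{itemize}
Equivalently, the convective eigenvalues are the roots $\lambda$ of
\begin{equation}\label{disp}
\frac{q^2(\lambda+q^2)(\lambda+\sigma q^2)}{\sigma a^2}=rR .
\end{equation}
We label the modes by an index $i$ which records $\kappa$ and the type, and which does not depend on $r$. The eigenvalues are denoted by $\lambda_i(r)$, and the eigenfunctions, normalized with respect to $\langle\cdot,\cdot\rangle_r$, by $\varphi_i(r)$. The non-convective eigenvalues are negative and independent of $r$.

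For $\kappa_h=(\kappa_1,\kappa_2)\neq0$ let $X(\kappa_h)$ be the closed span of the convective modes with this horizontal wave vector. It does not depend on $r$. If $b=(0,\vartheta(t,z))$, then $B_b\xi=(0,-u_3\partial_z\vartheta)$. Hence in this case
\begin{equation}\label{blocks}
\begin{gathered}
\text{the propagator leaves each $X(\kappa_h)$ invariant,}\\
\text{and each non-convective mode is an eigenfunction of it.}
\end{gathered}
\end{equation}
By \eqref{matrix}, the largest eigenvalue of $A_r$ in $X(\kappa_h)$ belongs to the upper mode with $\kappa_3=\pi$. We call it $\lambda(a,r)$. Since $R>R_c$, we have $\lambda(a_c,1)>0$ for $a_c=\pi/\sqrt2$. Moreover, \eqref{matrix} implies
\begin{equation}\label{bound}
\lambda_i(r)\le-\min\{1,\sigma\}q^2+\sqrt{2\sigma R},\qquad|\lambda_i(r)-\lambda_i(r')|\le\sqrt{2\sigma R}
\end{equation}
for all modes and all $r,r'\in[1,2]$.

We call $r$ {\em regular} if all eigenvalues of $A_r$ are simple. In that case $I_k(r)$ denotes the set of the $k$ modes with the largest eigenvalues, and $\lambda_{(k)}(r)$ is the $k$-th largest eigenvalue.

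\begin{proposition}\label{prop:mean}
{\rm (a)} If \eqref{generic} holds, then all but countably many $r>0$ are regular.

{\rm (b)} For each $\beta>0$ there is $M=M(\sigma,R,\beta)$ such that, for $\ell\ge1$ and $r\in[1,2]$, the eigenvalues of $A_r$ in $[-M,\infty)$ have arithmetic mean at most $-\beta-1$.
\end{proposition}

\begin{proof}
(a) By \eqref{generic} the non-convective eigenvalues are distinct, and $a$ determines $\kappa_h$. The convective eigenvalues are non-constant analytic functions of $r$. If two of them coincide identically, then the corresponding polynomials in \eqref{disp} are equal. This forces equal values of $q$ and $a$, hence of $\kappa$, and the two roots for one $\kappa$ are different. Thus any two of the functions $\lambda_i$ agree at no more than countably many points.

(b) By \eqref{bound} at most $C_1\ell_1\ell_2$ eigenvalues are larger than or equal to $-\beta-2$, and they contribute at most $C_2\ell_1\ell_2$ to the sum $\sum(\lambda_i+\beta+1)$. Here $C_1,C_2$ depend only on $\sigma,R,\beta$. Every other eigenvalue contributes at most $-1$. Choose $a_1\ge2\pi$ with $2\sigma a_1^2>\beta+2$ and $a_1^2\ge4\pi^2C_2$, and let $M:=8\sigma a_1^2$. There are at least $a_1^2\ell_1\ell_2/4\pi^2$ vortical modes with $\kappa_3=0$ and $\kappa_1,\kappa_2\in[a_1,2a_1]$. Their eigenvalues lie in $[-M,-\beta-2)$. Hence the sum over $\lambda_i\ge-M$ is non-positive.
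\end{proof}

Let $\cF$ be the family consisting of the vortical modes with $\kappa_3=0$ and the upper convective modes with $\kappa_3=\pi$. The next result says that a change of $r$ of order $1/\ell$ reorders the spectrum at every level.

\begin{proposition}\label{prop:cross}
For each $M>0$ there are $C_*,\ell_0>0$, depending only on $\sigma,R,M$, such that the following holds for $\ell\ge\ell_0$. If $r_\pm\in[1,2]$ are regular, $r_+-r_->C_*/\ell$, and $\lambda_{(k)}(r_+)\ge-M$, then some mode of $\cF$ belongs to exactly one of the sets $I_k(r_-)$ and $I_k(r_+)$.
\end{proposition}

\begin{proof}
Suppose that $r_-<r_+$ and that the two sets contain the same modes of $\cF$. We show $r_+-r_-\le Cd$, where $d:=2\pi/\ell$ and all constants depend only on $\sigma,R,M$.

Set $\mu_\pm:=\lambda_{(k)}(r_\pm)$. By \eqref{bound} we have $|\mu_\pm|\le C$. A mode belongs to $I_k(r_\pm)$ if and only if its eigenvalue is at least $\mu_\pm$. For both types of modes in $\cF$, every open subinterval of $(0,\infty)$ of length $d$ contains one of the wave numbers $a$ that occur. In particular, for large $\ell$ the largest eigenvalue of $A_{r_\pm}$ is positive and belongs to a convective mode in $\cF$. We put $\sigma_0:=\pi^2\min\{1,\sigma\}$ and distinguish two cases.
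\medskip\\
(i) Let $\min\{\mu_-,\mu_+\}<-\sigma_0/2$. No vortical eigenvalue $-\sigma a^2$ lies strictly between $\mu_-$ and $\mu_+$. For large $\ell$ this implies $\mu_\pm<0$ and $|\mu_+-\mu_-|\le Cd$. Let $a_0$ be the largest solution of $\lambda(a_0,r_-)=\mu_-$. Then $a_c\le a_0\le C$. Choose a convective mode of $\cF$ with $a\in(a_0,a_0+d)$. It does not belong to $I_k(r_-)$, hence not to $I_k(r_+)$. On compact subsets of $(0,\infty)\times[1,2]$ we have $\partial_r\lambda\ge c>0$ and $|\partial_a\lambda|\le C$, so that
\[
\mu_+>\lambda(a,r_+)\ge\mu_-+c(r_+-r_-)-Cd .
\]
This gives $r_+-r_-\le Cd$.
\medskip\\
(ii) Let $\mu_\pm\ge-\sigma_0/2$. Denote by $\rho(a,\lambda)$ the left hand side of \eqref{disp} with $q^2=a^2+\pi^2$. For $\mu\ge-\sigma_0/2$, the inequality $\lambda(a,r)\ge\mu$ is equivalent to $\rho(a,\mu)\le rR$. The product $a^2\rho(a,\mu)$ is a cubic polynomial in $a^2$ with positive coefficients. Hence $\rho$ is strictly convex in $a^2$ and tends to infinity as $a\to0$ and as $a\to\infty$. Therefore
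\[
\{a>0:\ \lambda(a,r_\pm)\ge\mu_\pm\}=[a_\pm,a'_\pm],
\]
and these intervals lie in a fixed compact subset of $(0,\infty)$. They contain the same wave numbers of convective modes, and at least one. Consequently $|a_+-a_-|\le d$ and $|a'_+-a'_-|\le d$.

Now $\rho(\cdot,\mu_\pm)$ takes the value $r_\pm R$ at both $a_\pm$ and $a_\pm'$, and if these two points coincide it has its minimum there. In either case the function
\[
G(a,a',\mu):=\int_0^1(\partial_a\log\rho)(a+t(a'-a),\mu)\,dt
\]
vanishes at $(a_\pm,a'_\pm,\mu_\pm)$. On the compact set in question $G$ is Lipschitz continuous, and $\partial_\mu G\le-c$ because
\[
\partial_\mu\partial_a\log\rho=-2a\big[(\mu+q^2)^{-2}+\sigma(\mu+\sigma q^2)^{-2}\big].
\]
It follows that $|\mu_+-\mu_-|\le Cd$. From $r_\pm R=\rho(a_\pm,\mu_\pm)$ we again obtain $r_+-r_-\le Cd$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coupling and Exchange of Modes}
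%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Throughout this section we assume \eqref{generic}. We first show that an input in $\omega$ couples each convective mode with every mode, in both directions.

\begin{proposition}\label{prop:couple}
Let $r>0$, and let $i,j$ be modes of which at least one is convective. Then there is $b=(v,\vartheta)\in C_c^\infty(\omega)$ with $\dv v=0$ and $\langle B_b\varphi_i(r),\varphi_j(r)\rangle_r\ne0$.
\end{proposition}

\begin{proof}
Let $\xi=(u,\theta)$ and $\xi'=(u',\theta')$ be the modes $i$ and $j$ in the form \eqref{modes}; all quantities belonging to $j$ carry a prime. Integration by parts gives
\[
\langle B_b\xi,\xi'\rangle_r=\int_\Omega v\cdot F\,dx+\sigma R\int_\Omega\vartheta\,u\cdot\nabla\theta'\,dx,
\]
where
\[
F:=r\big(\nabla u'+(\nabla u')^{\sf T}\big)u-\sigma R\,\theta'\nabla\theta .
\]
We may take for $v$ the curl of any test field, and the modes are real analytic. It therefore suffices to show that $u\cdot\nabla\theta'$ or $\curl F$ does not vanish identically on $\R^3$.
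\medskip\\
(i) Let $i$ be convective and $j$ convective or thermal. On the line $x_1=x_2=0$ we find $u\cdot\nabla\theta'=a^2\alpha_0'\kappa_3's_3c_3'\not\equiv0$.
\medskip\\
(ii) Let $i$ be vortical and $j$ convective, say with $\kappa_1'>0$. On the plane $x_2=0$ we find $u\cdot\nabla\theta'=-\alpha_0'\kappa_2\kappa_1's_1s_1'c_3s_3'\not\equiv0$. The case $\kappa_2'>0$ is symmetric.
\medskip\\
(iii) Let $i$ be thermal and $j$ convective. Then $\curl F=-\sigma R\,\nabla\theta'\times\nabla\theta\not\equiv0$, since $\theta$ depends only on $z$ and $\theta'$ does not.
\medskip\\
(iv) Let $i$ be convective and $j$ vortical. On the plane $x_2=0$ we have
\begin{equation*}
\begin{split}
F_1&=r\kappa_2'\big(2\alpha_1\kappa_1's_1c_1'c_3c_3'-\alpha_3\kappa_3'c_1s_1's_3s_3'\big),\\
F_3&=-r\kappa_2'\alpha_1\kappa_3's_1s_1'c_3s_3' .
\end{split}
\end{equation*}
Inserting $\alpha_1=-\kappa_1\kappa_3$ and $\alpha_3=a^2$ and expanding at the origin yields
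\[
\partial_zF_1-\partial_1F_3=2r\kappa_1'\kappa_2'\kappa_3\big(\kappa_1^2\kappa_3^2-a^2\kappa_3'^2\big)x_1z+O(|x|^4).
\]
In the same way, on the plane $x_1=0$,
\[
\partial_zF_2-\partial_2F_3=-2r\kappa_1'\kappa_2'\kappa_3\big(\kappa_2^2\kappa_3^2-a^2\kappa_3'^2\big)x_2z+O(|x|^4).
\]
The two brackets add up to $a^2(\kappa_3^2-2\kappa_3'^2)$. This is not zero, as $\kappa_3,\kappa_3'\in\pi\Z$ and $\kappa_3>0$. Hence $\curl F\not\equiv0$.
\end{proof}

We now pass to the exterior power $\we kX$, with the inner products
\[
\langle\xi_1\wedge\dots\wedge\xi_k,\xi'_1\wedge\dots\wedge\xi'_k\rangle_r=\det\big(\langle\xi_l,\xi'_n\rangle_r\big).
\]
A non-zero element of the form $\xi_1\wedge\dots\wedge\xi_k$ will be called a {\em $k$-blade}. For a set $I$ of $k$ modes let $\Phi_I(r)$ be the product of the $\varphi_i(r)$, $i\in I$, in some fixed order, and let $\lambda_I(r):=\sum_{i\in I}\lambda_i(r)$.

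Let $r$ be regular. By Gaussian elimination, every $k$-dimensional subspace of $X$ has a basis whose elements have different leading modes, the leading mode of a vector being the one with the largest eigenvalue that occurs in its expansion. Hence for each $k$-blade $\Xi$ there are a set $I$ and a number $\gamma\ne0$ such that
\begin{equation}\label{limit}
e^{-t\lambda_I(r)}\we ke^{tA_r}\,\Xi\to\gamma\,\Phi_I(r),\qquad t\to\infty .
\end{equation}
For $J=I_k(r)$ we have, in operator norm,
\begin{equation}\label{top}
e^{-t\lambda_J(r)}\we ke^{tA_r}\to\langle\,\cdot\,,\Phi_J(r)\rangle_r\Phi_J(r),\qquad t\to\infty .
\end{equation}

\begin{proposition}\label{prop:sign}
Let $r$ be regular, and let $I\ne J$ be sets of $k$ modes such that $I\setminus J$ or $J\setminus I$ consists of convective modes. Then there are controls $w_\pm=(r-1,v_\pm,\vartheta_\pm)$ of duration $1$, with $(v_\pm,\vartheta_\pm)$ arbitrarily small in $C^{m+2}$, such that
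\[
\pm\big\langle\we kU(w_\pm)\Phi_I(r),\Phi_J(r)\big\rangle_r>0 .
\]
\end{proposition}

\begin{proof}
We suppress $r$ in the notation. For $b=(v,\vartheta)\in C_c^\infty((0,1)\times\omega)$ with $\dv v=0$ let $w=(r-1,\eta v,\eta\vartheta)$. Duhamel's formula gives
\[
\langle U(w)\varphi_i,\varphi_j\rangle=e^{\lambda_j}\big(\delta_{ij}+\eta M_{ji}(b)\big)+O(\eta^2),
\]
where
\[
M_{ji}(b):=\int_0^1e^{t(\lambda_i-\lambda_j)}\langle B_{b(t)}\varphi_i,\varphi_j\rangle\,dt .
\]
Let $n:=|I\setminus J|$ and $M(b):=(M_{ji}(b))_{j\in J\setminus I,\,i\in I\setminus J}$. In the minor with rows $J$ and columns $I$, the $n$ rows indexed by $J\setminus I$ are of order $\eta$. Therefore
\[
\langle\we kU(w)\Phi_I,\Phi_J\rangle=\pm e^{\lambda_J}\eta^n\det M(b)+O(\eta^{n+1}),
\]
with a sign that depends only on the chosen orderings. It remains to show that $\det M(b)$ takes both signs.

We prove by induction on $n$ that it takes all real values, for arbitrary sets of $n$ rows and $n$ columns to which Proposition \ref{prop:couple} applies. Let $i_*$ be the column with the largest and $j_*$ the row with the smallest eigenvalue. Since the spectrum is simple, the exponent $\lambda_{i_*}-\lambda_{j_*}$ is larger than all other exponents $\lambda_i-\lambda_j$ in the matrix. Hence there is $\zeta\in C_c^\infty(0,1)$ which is orthogonal to all the functions $e^{t(\lambda_i-\lambda_j)}$, except to the one for $(i_*,j_*)$. Take $b_0$ from Proposition \ref{prop:couple} for this pair. Then the only non-zero entry of $M(\zeta b_0)$ is the one at $(j_*,i_*)$. By the induction hypothesis there is $b_1$ for which the cofactor of this entry in $M(b_1)$ does not vanish; for $n=1$ this is trivial. Thus $s\mapsto\det M(b_1+s\zeta b_0)$ is a non-constant affine function.
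\end{proof}

Fix regular values $1\le r_-<r_+$ and a number $\delta_1>0$. A control is called {\em small} if
\begin{equation}\label{small}
|y|_G<(2+|\chi|_G)(r_+-1),\qquad\|(v,\vartheta)\|_{C^{m+2}}<\delta_1 .
\end{equation}
The constant controls at $r_\pm$ and the ramps between $r_-$ and $r_+$ are small. So are concatenations of small controls, and convex combinations of small controls with the same duration and the same end values. The following result is the key step.

\begin{proposition}\label{prop:zero}
Suppose that some mode of $\cF$ belongs to exactly one of the sets $I_-:=I_k(r_-)$ and $I_+:=I_k(r_+)$. Then for any two $k$-blades $\Xi,\Xi^*$ there is a small control $w\in\cC(r_+,r_+)$ with
\[
\big\langle\we kU(w)\Xi,\Xi^*\big\rangle_{r_+}=0 .
\]
\end{proposition}

\begin{proof}
(i) We first claim that for $r\in\{r_-,r_+\}$ and any two $k$-blades $\Xi,\Xi^*$ there is a small $w\in\cC(r_+,r)$ such that
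\begin{equation}\label{trans}
\big\langle\we kU(w)\Xi,\Xi^*\big\rangle_r\ne0 .
\end{equation}
To begin with we ignore smallness. The upper convective eigenvalues tend to infinity with $r$. So there is a regular value $r_\infty$ for which $J:=I_k(r_\infty)$ consists of convective modes. Let $V_1$ and $V_2$ be the propagators of the ramps from $r_+$ to $r_\infty$ and from $r_\infty$ to $r$. Let $V_2^*$ be the adjoint with respect to $\langle\cdot,\cdot\rangle_{r_\infty}$ and $\langle\cdot,\cdot\rangle_r$. By Proposition \ref{prop:prop}(a), $\we kV_1\Xi$ and $\we kV_2^*\Xi^*$ are $k$-blades. Apply \eqref{limit} to them at $r_\infty$, and call the resulting data $(I,\gamma)$ and $(I',\gamma')$.

In the rest of this paragraph all objects refer to $r_\infty$. Proposition \ref{prop:sign} provides propagators $W_1,W_2$ of controls in $\cC(r_\infty,r_\infty)$ with
\[
\gamma_1:=\langle\we kW_1\Phi_I,\Phi_J\rangle\ne0,\qquad\gamma_2:=\langle\we kW_2\Phi_J,\Phi_{I'}\rangle\ne0 .
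\]
If $I=J$ or $I'=J$, a constant control serves this purpose. By \eqref{limit}, \eqref{top} and the selfadjointness of $A$,
\[
e^{-t(\lambda_I+\lambda_J+\lambda_{I'})}\big\langle\we k\big(V_2e^{tA}W_2e^{tA}W_1e^{tA}V_1\big)\Xi,\Xi^*\big\rangle_r\to\gamma\gamma'\gamma_1\gamma_2\neq 0 .
\]
Hence \eqref{trans} holds for some $w_1\in\cC(r_+,r)$.

Let $w_0$ be the ramp from $r_+$ to $r$, continued by a constant control up to the duration of $w_1$. For $w=w_0+\eta(w_1-w_0)$ the left hand side of \eqref{trans} is real analytic in $\eta$, and it does not vanish at $\eta=1$. It is therefore non-zero for some arbitrarily small $\eta$. For such $\eta$ the control $w$ is small, and the claim follows.
\medskip\\
(ii) Let $U_2$ be the propagator of the ramp from $r_-$ to $r_+$. Apply \eqref{limit} at $r_+$ to the $k$-blade $\we kU_2\Phi_{I_-}(r_-)$, and call the resulting data $(I,\gamma)$. By \eqref{blocks}, the sets $I$ and $I_-$ contain the same non-convective modes and, for each $\kappa_h$, the same number of modes from $X(\kappa_h)$.

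We claim that $I\ne I_+$. This is clear if the mode in the hypothesis is vortical. If it is convective, it has the largest eigenvalue in its space $X(\kappa_h)$. Then exactly one of the sets $I_\pm$ contains modes from $X(\kappa_h)$, and again $I\ne I_+$.

The non-convective modes in $I_-$ and in $I_+$ form initial segments of one and the same ordering, so one of these segments contains the other. Hence $I\setminus I_+$ or $I_+\setminus I$ consists of convective modes. By Proposition \ref{prop:sign} there are small controls in $\cC(r_+,r_+)$ of duration $1$ whose propagators $W_\pm$ satisfy
\[
\pm\big\langle\we kW_\pm\Phi_I(r_+),\Phi_{I_+}(r_+)\big\rangle_{r_+}>0 .
\]
(iii) By step (i) there are small controls in $\cC(r_+,r_-)$ and in $\cC(r_+,r_+)$ with propagators $U_1$ and $U_3$ such that
\[
\gamma_-:=\big\langle\we kU_1\Xi,\Phi_{I_-}(r_-)\big\rangle_{r_-}\ne0,\qquad
\gamma_+:=\big\langle\we kU_3\Phi_{I_+}(r_+),\Xi^*\big\rangle_{r_+}\ne0 .
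\]
The operators
\[
Z_\pm(s,t):=U_3\,e^{sA_{r_+}}W_\pm\,e^{sA_{r_+}}U_2\,e^{tA_{r_-}}U_1
\]
are the propagators of two small controls in $\cC(r_+,r_+)$ with equal duration. Divide $\langle\we kZ_\pm(s,t)\Xi,\Xi^*\rangle_{r_+}$ by the positive number
\[
\exp\big(s\lambda_{I_+}(r_+)+s\lambda_I(r_+)+t\lambda_{I_-}(r_-)\big),
\]
and let first $t\to\infty$ and then $s\to\infty$. By \eqref{limit} and \eqref{top} the limit equals
\[
\gamma_-\gamma\,\gamma_+\big\langle\we kW_\pm\Phi_I(r_+),\Phi_{I_+}(r_+)\big\rangle_{r_+}.
\]
So for suitable $s$ and $t$ the two numbers $\langle\we kZ_\pm(s,t)\Xi,\Xi^*\rangle_{r_+}$ have opposite signs. All controls on the segment joining the two are small, and the intermediate value theorem yields the assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Averaging Theorem for Floquet Exponents}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This section is independent of fluid dynamics. It contains a version of the arguments in \cite{BV05,BM15} in which no perturbation outside a given semigroup is needed.

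Let $X$ be a real Hilbert space, and let $\cS$ be a set of pairs $(U,\tau)$, with $U\in\mathcal L(X)$ compact and $\tau>0$, which is closed under the product $(U,\tau)(U',\tau')=(UU',\tau+\tau')$. Let $\mu_1,\mu_2,\dots$ be the eigenvalues of $U$, ordered by decreasing modulus, repeated according to algebraic multiplicity, and continued by zeros if necessary. We set $L_0:=0$ and
\[
L_k(U,\tau):=\frac1\tau\log\spr\we kU=\frac1\tau\log|\mu_1\cdots\mu_k|\in[-\infty,\infty).
\]

\begin{theorem}\label{thm:avg}
Let $K\ge1$. Suppose that for each $1\le k<K$ and any two $k$-blades $\Xi,\Xi^*$ there is $(W,\tau')\in\cS$ with $\langle\we kW\Xi,\Xi^*\rangle=0$. Then
\[
\inf_{\cS}L_1\le\frac1KL_K(U_0,\tau_0)
\]
for every $(U_0,\tau_0)\in\cS$ with $L_K(U_0,\tau_0)>-\infty$.
\end{theorem}

\begin{proof}
Let $\cV$ be the set of all $x\in\R^K$ such that for each $\eta>0$ some element of $\cS$ satisfies $L_j\le x_j+\eta$ for $j=1,\dots,K$. This set is closed. We put $x_0:=0$.
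\medskip\\
(i) We claim that if $x\in\cV$ and $1\le k<K$, then replacing $x_k$ by $(x_{k-1}+x_{k+1})/2$ gives another point of $\cV$. Choose $(U,\tau)\in\cS$ with $L_j(U,\tau)\le x_j+\eta$ for all $j$. If $|\mu_k|=|\mu_{k+1}|$, then $2L_k=L_{k-1}+L_{k+1}$, and this element already satisfies the new inequalities.

Otherwise let $\Pi$ be the real spectral projection of $U$ for $\mu_1,\dots,\mu_k$. The number $\mu:=\mu_1\cdots\mu_k$ is a simple real eigenvalue of $\we kU$, and the rest of the spectrum has modulus at most $|\mu_1\cdots\mu_{k-1}\mu_{k+1}|<|\mu|$. The corresponding spectral projection is $\we k\Pi=\langle\cdot,\Xi^*\rangle\Xi$, where $\Xi$ and $\Xi^*$ are $k$-blades formed from the ranges of $\Pi$ and $\Pi^*$. Thus
\[
\we kU^n=\mu^n\we k\Pi+O(\rho^n)\quad\text{whenever}\quad|\mu_1\cdots\mu_{k-1}\mu_{k+1}|<\rho<|\mu| .
\]
Take $(W,\tau')$ from the hypothesis. Then $\we k(\Pi W\Pi)=0$, and so
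\[
\|\we k(U^nWU^n)\|=O(|\mu|^n\rho^n).
\]
For the elements $S_n:=(U^nWU^n,2n\tau+\tau')$ of $\cS$ we conclude, as $\rho$ is arbitrary, that
\[
\limsup_{n\to\infty}L_k(S_n)\le\tfrac12\big(L_{k-1}(U,\tau)+L_{k+1}(U,\tau)\big).
\]
For all $j$, the bound $\|\we j(U^nWU^n)\|\le\|\we jW\|\,\|\we jU^n\|^2$ and Gelfand's formula give $\limsup_nL_j(S_n)\le L_j(U,\tau)$. This proves the claim.
\medskip\\
(ii) Let $\Lambda:=L_K(U_0,\tau_0)/K$ and
\[
\cV_0:=\{x\in\cV:\ x_K=K\Lambda,\ x_j\ge j\Lambda\text{ for all }j\}.
\]
The sequence $j\mapsto L_j(U_0,\tau_0)$ is concave, hence it defines a point of $\cV_0$. The set $\cV_0$ is closed and its coordinates are bounded below, so $\sum_jx_j$ attains its minimum on $\cV_0$ at some point $x$. The operation in (i) maps $\cV_0$ into itself. By minimality, $2x_k\le x_{k-1}+x_{k+1}$ for $1\le k<K$. Thus $j\mapsto x_j$ is convex, and $x_1\le x_K/K=\Lambda$.
\end{proof}

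%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Take $M$ from Proposition \ref{prop:mean}(b), and then $C_*$ and $\ell_0$ from Proposition \ref{prop:cross}. We may assume $\ell_0\ge C_*+1$. By Proposition \ref{prop:mean}(a) there are regular values with
\[
1\le r_-<r_+\le1+(C_*+1)/\ell,\qquad r_+-r_->C_*/\ell .
\]
Define small controls by \eqref{small}. In view of \eqref{flat}, \eqref{base} and \eqref{inputs} we can fix $\delta_1>0$ such that every small control produces inputs and a solution which satisfy (a) and (b). The constant in (a) depends only on $C_*$, $m$ and the fixed function $\chi$.
\medskip\\
(ii) Let $\cS$ be the set of all pairs $(U(w),\tau)$, where $w\in\cC(r_+,r_+)$ is small and has duration $\tau$. Let $K$ be the number of eigenvalues of $A_{r_+}$ in $[-M,\infty)$. For each $k<K$, Proposition \ref{prop:cross} supplies the hypothesis of Proposition \ref{prop:zero}. Hence Theorem \ref{thm:avg} applies. The pair $(e^{A_{r_+}},1)$ belongs to $\cS$, and by Proposition \ref{prop:mean}(b)
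\[
\frac1KL_K(e^{A_{r_+}},1)=\frac1K\sum_{k=1}^K\lambda_{(k)}(r_+)\le-\beta-1 .
\]
So there is a small $w\in\cC(r_+,r_+)$, of duration $\tau$ say, with
\[
\spr U(w)<e^{-\beta\tau}.
\]
(iii) The control $w$ has the same constant value near both ends of $[0,\tau]$. Its $\tau$-periodic extension is therefore smooth, and \eqref{base}, \eqref{inputs} define smooth periodic inputs and a smooth periodic solution with the properties (a) and (b).

Let $\mathcal P$ be the time-$\tau$ map of \eqref{pert}. By Proposition \ref{prop:prop}(b) it is analytic near $0\in X^1$, and $\spr\mathcal P'(0)<e^{-\beta\tau}$. Choose an equivalent norm $|\cdot|$ on $X^1$ in which $\mathcal P'(0)$ has norm less than $e^{-\beta\tau}$. Then $|\mathcal P(\xi)|\le e^{-\beta\tau}|\xi|$ on a small ball. Iterating this inequality, and using the estimate of Proposition \ref{prop:prop}(b) within each period, we obtain (c).
\end{proof}

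\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use the inner product $\langle\cdot,\cdot\rangle_1$, and all constants depend only on $\sigma$ and $R$. For large $\ell$ there is a horizontal wave vector $\kappa_h$ with $a$ so close to $a_c$ that $\lambda(a,1)\ge\lambda_*:=\lambda(a_c,1)/2>0$. Put $Y:=X$ in case (a) and $Y:=X(\kappa_h)$ in case (b). By \eqref{blocks}, $Y$ is invariant under the linearized equation.

According to \eqref{bound}, the number of positive eigenvalues of $A_1$ in $Y$ is at most $C\ell_1\ell_2$ in case (a), and at most $C$ in case (b). Hence some interval $(\lambda_0-\gamma,\lambda_0+\gamma)\subset(0,\lambda_*)$ contains none of them, where $\gamma\ge c_0/(\ell_1\ell_2)$ in case (a) and $\gamma\ge c_0$ in case (b). Split $\xi\in Y$ as $\xi=\xi_++\xi_-$, according to the eigenvalues above and below $\lambda_0$. Again by \eqref{bound}, $\|\nabla\xi_+\|\le C\|\xi_+\|$.

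For $b=(u_*,T_*-T_c)$, the operator $B_b$ is the sum of the skew-symmetric transport operator $B^0\xi=-(\PP(u_*\cdot\nabla)u,\,u_*\cdot\nabla\theta)$ and an operator of norm at most $C\ve$. Since
\[
\langle B^0\xi,\xi_+-\xi_-\rangle=-2\langle B^0\xi_+,\xi_-\rangle,
\]
we get $|\langle B_b\xi,\xi_+-\xi_-\rangle|\le C\ve\|\xi\|^2$. Along solutions of the linearized equation in $Y$, the quantity $Q:=\|\xi_+\|^2-\|\xi_-\|^2$ thus satisfies
\[
\tfrac12\dot Q\ge\lambda_0Q+(\gamma-C\ve)\|\xi\|^2\ge\lambda_0Q,
\]
provided the constant $c$ in the theorem is small enough. Starting with $\xi(0)=\xi_+(0)\ne0$, we see that the propagator over one period has spectral radius greater than one. By a theorem of Henry \cite[Theorem 5.1.5]{He81}, a fixed point of a $C^2$-map on a Banach space is unstable if the derivative there has spectral radius greater than one. We apply this to the period map of Proposition \ref{prop:prop}(b) and obtain the assertion.
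\end{proof}

\end{document}
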